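# A short proof of the section theorems for Serre fibrations with surface fibres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brodsky, Chigogidze and Ščepin proved a local and a global section theorem for Serre fibrations with surface fibres over a compact ANR of arbitrary, possibly infinite, dimension. We give an elementary proof of both. One induction over skeleta and one convergent iteration produce a fibrewise neighbourhood retraction onto the total space. The local theorem then follows from Tietze's theorem, and the global theorem from ordinary obstruction theory.

## 1. Introduction

A *compactum* is a compact metrizable space. A *surface* is a nonempty compact 2-manifold, possibly with boundary. All maps are continuous. Throughout we assume:

> **(H)** $p\colon E\to B$ is a Serre fibration of compacta, $E$ is locally connected, $B$ is an ANR, and every fibre $F_b=p^{-1}(b)$ is a surface.

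We prove the two main theorems of Brodsky, Chigogidze and Ščepin [BCS, Theorems 4.4 and 4.9].

**Theorem A.** *Every section of $p$ over a closed set $A\subset B$ extends to a section over a neighbourhood of $A$.*

**Theorem B.** *Suppose the fibres are homeomorphic to a connected surface $M$ other than the sphere and the projective plane. Then $p$ has a section in each of the following cases:*

* *(a) $\pi_1(M)$ is abelian and $H^2(B;\pi_1(F_b))=0$;*
* *(b) $\pi_1(M)$ is non-abelian, $M$ is not the Klein bottle, and $\pi_1(B)=0$;*
* *(c) $M$ is the Klein bottle and $\pi_1(B)=\pi_2(B)=0$.*

In (a) the coefficients are the local system $b\mapsto\pi_1(F_b)$, as usual in obstruction theory. The remark in §4 shows that this reading is necessary.

### Previous results

Over finite-dimensional bases, local triviality goes back to Hamstrom and Dyer [HD]. Ungar [U] and Ferry [F] gave criteria for a map to be a Hurewicz fibration, also under finite-dimensionality assumptions. Over ANR bases, Brodsky [B] obtained local sections, and [BCS] proved Theorems A and B. The sequel [BCS2] on 3-manifold fibres and the survey [RS] follow the same method. I know of no other proof.

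The proof in [BCS] works with filtrations of multivalued maps. It imports the Compact Filtration Lemma, the Pairs Mapping Lemma and the approximation theorem of [SB], and extends the last to "singular filtrations". For Theorem B it also uses Dranishnikov's resolutions by Menger manifolds, the triangulation theorem for Menger manifolds, Michael's selection theory, the Hamstrom–Dyer theorem, and the homotopy groups of homeomorphism groups of surfaces.

### What is new

The contribution of this paper is a proof that uses none of those tools. Embed $E$ in the Hilbert cube $Q=\prod_i[0,2^{-i}]$, a compact convex subset of $\ell_2$, and put
$$X_\delta=\{(b,y)\in B\times Q:\ d(y,F_b)\le\delta\}.$$
Both theorems come from the following statement, which we prove directly.

**Theorem R.** *There are $\delta>0$ and a map $\rho\colon X_\delta\to E$ such that $\rho(b,y)\in F_b$ for all $(b,y)\in X_\delta$, and $\rho(b,y)=y$ whenever $y\in F_b$.*

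Theorem R is not stated in [BCS]. It also shows that $p$ is a Hurewicz fibration and that $E$ is an ANR. Theorems R and A do not require the fibres to be homeomorphic to one another.

The reason the dimension of $B$ does not matter is simple. For $k\ge2$, a small $k$-sphere in a surface contracts in *every* neighbourhood of its own image. So when we extend a map over the skeleta of a polyhedron, only edges and triangles enlarge the image appreciably. All higher skeleta together cost as little as we wish.

Several ideas are borrowed. Skeletal extension followed by successive approximation is Michael's scheme [Mi]. Local asphericity and polyhedral approximation of the base are already used in [BCS]. A non-fibred analogue of Theorem R is the theorem of Dydak and Yokoi [DY] that hereditarily aspherical $LC^1$ compacta are ANRs. Lemma 1 below is classical in substance (see [MT, HD]), but we prove it in full.

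### Background and notation

Besides textbook homotopy theory [Hat, W] and the triangulation and classification of surfaces, we use these standard facts.

* A locally connected compactum is locally path connected.
* A compact ANR is locally contractible, and its identity map is a uniform limit of maps that factor through finite polyhedra [Han].
* A connected 2-manifold other than $S^2$ and $\mathbb{RP}^2$, compact or not, has $\pi_k=0$ for $k\ge2$.
* A null-homotopic simple closed curve in the interior of a surface bounds a disc [E, Theorem 1.7].
* A 1-cycle in an open set $U\subset\mathbb R^2$ is null-homologous in $U$ if its winding number about every point outside $U$ is zero.

We write $N_\eta(S)$ for the open $\eta$-neighbourhood of $S$ in $Q$, and $d_H$ for Hausdorff distance. The diameter of a map is that of its image. To *fill* a map of a sphere is to extend it over the ball.

## 2. The fibres

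**Lemma 1.**

* *(F1) The map $b\mapsto F_b$ is continuous with respect to $d_H$.*
* *(F2) For each $\varepsilon>0$ there is $\varepsilon'>0$ such that every map of $S^0$ or $S^1$ into a fibre, of diameter $<\varepsilon'$, has a filling in that fibre of diameter $<\varepsilon$.*
* *(F3) There is $c>0$ such that, if $W$ is an open subset of a fibre and $\operatorname{diam}W\le c$, then every map $S^k\to W$ with $k\ge2$ has a filling in $W$.*

*Proof.* By compactness, any failure would occur along a convergent sequence $b_n\to b$. Fix such a sequence and write $F_n=F_{b_n}$ and $F=F_b$. We discard finitely many terms whenever convenient.

Choose a path $\lambda\colon I=[0,1]\to B$ with $\lambda(0)=b$ and $\lambda(1/n)=b_n$. Since $F$ is a polyhedron, the homotopy $(x,t)\mapsto\lambda(t)$ lifts to a homotopy $F\times I\to E$ starting at the inclusion. At time $1/n$ this gives a map $j_n\colon F\to F_n$. It is a homotopy equivalence, because in the pullback of $p$ over $I$ every fibre inclusion is a weak equivalence.

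Let $r$ retract a neighbourhood of $F$ in $Q$ onto $F$. By compactness, each neighbourhood of $F$ contains almost all $F_n$, so we may put $r_n=r|F_n$. Both $j_n$ and $r_n$ move points by distances tending uniformly to $0$. Hence $r_nj_n\simeq\mathrm{id}_F$ for large $n$, and $r_n$ is also a homotopy equivalence.

**(F1) and (F3).** The maps $j_n$ and $r_n$ show that $d_H(F_n,F)\to0$. Each component of $F_n$ contains the $j_n$-image of a component of $F$, so the diameters of these components stay away from $0$. Thus there is $c>0$ such that all components of all fibres have diameter $>c$. Every component of a set $W$ as in (F3) is then a noncompact 2-manifold, hence aspherical.

For (F2), it suffices to consider maps $\alpha_n$ into $F_n$ whose images shrink to a point $e\in F$, and to fill them with diameter $<\varepsilon$ for large $n$.

**(F2) for $S^0$.** Put $J_n=[\frac1{2n},\frac1{2n-1}]$. Since $E$ is locally path connected, there is a path $\gamma\colon I\to E$ with $\gamma(0)=e$ that sends the two ends of $J_n$ to the two values of $\alpha_n$. The loops $p\gamma|J_n$ are based at $b_n$ and shrink to $b$. They therefore contract, with ends fixed, by homotopies whose images shrink to $b$.

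Define $H\colon I\times I\to B$ by running the $n$th contraction on $J_n\times[0,\frac1n]$, setting $H=b_n$ on $J_n\times[\frac1n,1]$, and setting $H(s,t)=p\gamma(s)$ elsewhere. This map is continuous. Lift it to $E$, starting from $\gamma$.

On the left, top and right sides of $J_n\times[0,\frac1n]$, the lift is a path in $F_n$ that fills $\alpha_n$. These rectangles shrink to $(0,0)$, so the paths shrink to $e$.

**(F2) for $S^1$.** Pass to the component of $F$ containing $e$ and the corresponding components of the $F_n$. We first note:

> $(*)$ If $K\subset F$ is compact and path connected, and $V$ is an open neighbourhood of $K$ in $F$, then for large $n$ the set $r_n^{-1}(K)$ lies in one path component of $r_n^{-1}(V)$.

Indeed, by the case of $S^0$, each $x\in r_n^{-1}(K)$ is joined to $j_nr_n(x)$ by a uniformly short path in $F_n$. For large $n$, these paths and the path connected set $j_n(K)$ all lie in $r_n^{-1}(V)$.

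If $F$ is not a sphere, choose an interior point $z\ne e$ of $F$ and a loop $\beta$ in $F\setminus\{z,e\}$ that is nonzero in $H_1(F\setminus\{z\};\mathbb Z)$. This is possible because $F\setminus\{z\}$ has the homotopy type of a graph of Euler characteristic $\chi(F)-1\le0$. If $F$ is a sphere, ignore all references to $z$ and $\beta$.

Choose an open disc or half-disc $D$ about $e$ in $F$, of diameter $<\varepsilon/2$, such that $K=F\setminus D$ is path connected and $\overline D$ misses $z$ and $\beta$. Let $D'$ be an open neighbourhood of $e$ with $\overline{D'}\subset D$, and put $W_n=r_n^{-1}(D')$. For large $n$:

1. $\alpha_n$ lies in $W_n$, and $\operatorname{diam}r_n^{-1}(D)<\varepsilon$;
2. $r_n^{-1}(K)$ lies in a connected subset of $F_n$ missing $W_n$;
3. $Z=r_n^{-1}(z)$ lies in a connected subset of $F_n$ missing $W_n$ and $j_n\beta$;
4. $r_nj_n\beta$ lies in $K$ and is homotopic to $\beta$ in $F\setminus\{z\}$.

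Here 2 and 3 follow from $(*)$, applied to $K$ and to $\{z\}$.

Push $\alpha_n$ off $\partial F_n$ and make it polygonal. This shows that it is homotopic in $W_n$ to a product of conjugates of simple closed curves in $W_n\setminus\partial F_n$. By 1, it suffices to prove that each such curve $C$ bounds a disc in $r_n^{-1}(D)$.

Since $r_n(C)\subset D$ and $r_n$ is a homotopy equivalence, $C$ is null-homotopic in $F_n$. So it bounds a disc $\Delta\subset F_n$. If $\Delta$ misses $r_n^{-1}(K)$, we are done. Otherwise 2 gives $r_n^{-1}(K)\subset\operatorname{int}\Delta$. If $F$ is a sphere, then so is $F_n$, and the other disc bounded by $C$ will do.

If $F$ is not a sphere, this last inclusion is impossible. It would put both $Z$ and $j_n\beta$ inside $\Delta$, which we identify with the unit disc in $\mathbb R^2$. By 3, the loop $j_n\beta$ has the same winding number $q$ about all points of $Z$. So, with $C$ oriented counterclockwise, $j_n\beta-qC$ is null-homologous in $\mathbb R^2\setminus Z$, and hence in its retract $\Delta\setminus Z$. Applying $r_n$ gives
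$$[\beta]=q\,[r_nC]=0\quad\text{in }H_1(F\setminus\{z\}),$$
because $r_n(C)\subset D$. This contradicts the choice of $\beta$. ∎

## 3. The fibrewise retraction

This section uses only (F1)–(F3) and the fact that $B$ and the fibres are compact ANRs.

After decreasing $c$, we can restate (F2) as follows. There is a nondecreasing function $\omega\colon(0,c]\to(0,\infty)$, with $\omega(t)\ge t$ and $\omega(t)\to0$ as $t\to0$, such that every map of $S^0$ or $S^1$ into a fibre, of diameter $\le t$, has a filling in that fibre of diameter $\le\omega(t)-t$. Put $\omega(t)=\infty$ for $c<t\le\infty$.

We first fill spheres that lie near a fibre.

**Lemma 2.** *For each $\eta>0$ there is $\theta(\eta)\in(0,\eta)$ with the following property. Let $b\in B$, let $\sigma$ be a simplex of dimension $k\ge1$, and let $\alpha\colon\partial\sigma\to N_{\theta(\eta)}(F_b)$ satisfy $t:=\operatorname{diam}\alpha+\eta\le c$. Then $\alpha$ has a filling $\bar\alpha\colon\sigma\to N_\eta(F_b)$ such that*
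$$\operatorname{diam}\bar\alpha\le\omega(t)\quad\text{if }k\le2,\qquad\qquad \bar\alpha(\sigma)\subset N_\eta(\alpha(\partial\sigma))\quad\text{if }k\ge3.$$

*Proof.* For each $a\in B$, choose $\theta_a\in(0,\eta/2)$ and a retraction $r_a\colon N_{2\theta_a}(F_a)\to F_a$ that moves points by less than $\eta/2$. By (F1), finitely many of the open sets $\{b: d_H(F_b,F_a)<\theta_a\}$ cover $B$. Let $\theta(\eta)$ be the least of the corresponding $\theta_a$.

Given $b$ and $\alpha$, choose one of these sets containing $b$, with index $a$. Then $r_a\alpha$ is defined. On a collar of $\partial\sigma$, use the straight-line homotopy from $\alpha$ to $r_a\alpha$. It stays in $N_{\eta/2}(\alpha(\partial\sigma))\subset N_\eta(F_b)$.

It remains to fill $r_a\alpha$, which we do inside $F_a\subset N_\eta(F_b)$. This sphere lies in
$$W=F_a\cap N_{\eta/2}(\alpha(\partial\sigma)),$$
an open subset of $F_a$ of diameter $\le t$. If $k\ge3$, fill it in $W$ by (F3). If $k\le2$, fill it in $F_a$ with diameter $\le\omega(t)-t$. The collar adds at most $\eta\le t$ to that diameter. ∎

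Put
$$\Omega(t)=4t+\omega(3\omega(7t)).$$
This function is nondecreasing and tends to $0$ with $t$. Fix $\delta>0$ with $3\Omega(2\delta)\le c$.

**Lemma 3.** *For each $\eta\in(0,\delta]$ there is a map $u\colon X_\delta\to Q$ such that*
$$d(u(b,y),F_b)\le2\eta,\qquad \|u(b,y)-y\|\le\Omega\big(d(y,F_b)+\eta\big).$$

*Proof.* Since $B\times Q$ is a compact ANR and (F1) holds, there are a finite polyhedron $P$ and maps
$$B\times Q\xrightarrow{\ \kappa\ }P\xrightarrow{(g,f)}B\times Q$$
such that $\|f\kappa(b,y)-y\|<\eta/2$ and $d_H(F_{g\kappa(b,y)},F_b)<\eta/2$ for all $(b,y)$.

Let $m=\dim P$. Define $\eta_m=\eta/2$ and $\eta_{k-1}=\theta(\eta_k)/2$ for $k=m,\dots,1$. Then $\eta_0+\dots+\eta_m<\eta$. Triangulate $P$ so finely that
$$\|f(x)-f(x')\|<\eta_0,\qquad d_H(F_{g(x)},F_{g(x')})<\eta_0$$
whenever $x,x'$ lie in a common simplex. Let $L$ be the subcomplex formed by the simplices meeting $\kappa(X_\delta)$ and their faces. For each simplex $\sigma$ of $L$, choose a vertex $v_\sigma$ of $\sigma$ and put $F_\sigma=F_{g(v_\sigma)}$.

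We construct $h\colon L\to Q$ by induction over skeleta, so that
$$h(\sigma)\subset N_{\eta_k}(F_\sigma)\quad\text{for every }k\text{-simplex }\sigma.$$
For a vertex $v$, let $h(v)$ be a point of $F_{g(v)}$ nearest to $f(v)$. For a $k$-simplex $\sigma$ with $k\ge1$, the inductive hypothesis gives
$$h(\partial\sigma)\subset N_{\eta_{k-1}+\eta_0}(F_\sigma)\subset N_{\theta(\eta_k)}(F_\sigma).$$
Extend $h$ over $\sigma$ by Lemma 2, with $\eta_k$ in place of $\eta$.

We must check the diameter hypothesis of Lemma 2 at each stage. Take any $(b,y)\in X_\delta$ and any simplex $\tau$ containing $\kappa(b,y)$. Put $t=d(y,F_b)+\eta$, so that $\eta\le t\le2\delta$. As the construction proceeds, the faces of $\tau$ satisfy the following estimates.

* **Vertices.** We have $\|f(v)-y\|<\eta$ and $d_H(F_{g(v)},F_b)<\eta$. Hence $\|h(v)-y\|\le d(y,F_b)+3\eta\le3t$.
* **Edges.** The image of the boundary has diameter $\le6t$, so the filling has diameter $\le\omega(7t)$.
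* **Triangles.** The image of the boundary has diameter $\le2\omega(7t)$, so the filling has diameter $\le\omega(3\omega(7t))$. Thus the 2-skeleton of $\tau$ is mapped within $\Omega(t)-t$ of $y$.
* **Faces of dimension $k\ge3$.** The filling lies within $\eta_k$ of the image of the boundary. It therefore lies within $\Omega(t)-t+\eta_3+\dots+\eta_k\le\Omega(t)$ of $y$.

So at every stage the part of $\tau$ already treated is mapped within $\Omega(t)$ of $y$. For the next face $\sigma$ this gives
$$\operatorname{diam}h(\partial\sigma)+\eta_k\le2\Omega(t)+t\le3\Omega(2\delta)\le c.$$
Every simplex of $L$ is a face of such a $\tau$, so the construction goes through.

Put $u=h\kappa|X_\delta$. The point $u(b,y)$ lies in $h(\tau)$. This set is within $\Omega(t)$ of $y$ and is contained in $N_\eta(F_\tau)\subset N_{2\eta}(F_b)$. ∎

**Proof of Theorem R.** Given $\eta\in(0,\delta]$, take $u$ from Lemma 3. Let $u_\eta(b,y)$ be the point nearest to $y$ in the closed ball of radius $\Omega(\eta)$ about $u(b,y)$. This point depends continuously on $(b,y)$. It lies on the segment from $y$ to $u(b,y)$, hence in $Q$. Lemma 3 gives
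$$d(u_\eta(b,y),F_b)\le2\eta+\Omega(\eta),\qquad \|u_\eta(b,y)-y\|\le\Omega\big(d(y,F_b)+\eta\big),$$
and $u_\eta(b,y)=y$ whenever $y\in F_b$.

Choose $\delta=\delta_1>\delta_2>\cdots\to0$ with $\sum_i\Omega(2\delta_i)<\infty$. Then choose $\varepsilon_i\in(0,\delta_i]$ with $2\varepsilon_i+\Omega(\varepsilon_i)\le\delta_{i+1}$. Define maps $\rho_i\colon X_\delta\to Q$ by
$$\rho_1(b,y)=y,\qquad \rho_{i+1}(b,y)=u_{\varepsilon_i}\big(b,\rho_i(b,y)\big).$$
Inductively $d(\rho_i(b,y),F_b)\le\delta_i$, so the definition makes sense, and $\|\rho_{i+1}-\rho_i\|\le\Omega(2\delta_i)$. Hence the $\rho_i$ converge uniformly to a map $\rho$. Since $F_b$ is closed, $\rho(b,y)\in F_b$. If $y\in F_b$, then $\rho_i(b,y)=y$ for every $i$. ∎

## 4. Sections

**Proof of Theorem A.** By Tietze's theorem, the given section extends to a map $\bar s\colon B\to Q$. By (F1), the set $\{b:d(\bar s(b),F_b)<\delta\}$ is an open neighbourhood of $A$. On it, $b\mapsto\rho(b,\bar s(b))$ is the required section. ∎

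**Corollary.** *The space $E$ is an ANR, and $p$ is a Hurewicz fibration.*

*Proof.* The map $(b,y)\mapsto(b,\rho(b,y))$ retracts a neighbourhood in $B\times Q$ onto the copy $\{(p(e),e):e\in E\}$ of $E$. So $E$ is an ANR.

Cover $B$ by open sets $U$ such that $d_H(F_b,F_{b'})<\delta$ for all $b,b'\in U$. For any space $Y$, a homotopy $H\colon Y\times I\to U$ with initial lift $h$ lifts to $(x,t)\mapsto\rho(H(x,t),h(x))$. A local Hurewicz fibration over a paracompact base is a Hurewicz fibration [W, Chapter I]. ∎

**Proof of Theorem B.** The components of $B$ are open, so we may assume $B$ is connected. Let $w\colon K\to B$ be a CW approximation, that is, a weak equivalence from a CW complex.

*It suffices to lift $w$ to $E$.* Choose a finite polyhedron $P$ and maps $B\xrightarrow{\kappa}P\xrightarrow{g}B$ with $d_H(F_{g\kappa(b)},F_b)\le\delta$ for all $b$. Up to homotopy, $g$ factors through $w$. So if $w$ lifts, the Serre property gives a lift $\tilde g\colon P\to E$ of $g$. Then
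$$b\mapsto\rho\big(b,\tilde g\kappa(b)\big)$$
is a section of $p$.

Since $M$ is connected and $\pi_k(M)=0$ for $k\ge2$, there is no obstruction to extending a lift over a cell of dimension other than $2$. We therefore only need a lift on the 2-skeleton $K^{(2)}$.

In case (a), the obstruction to such a lift lies in the group $H^2(K;w^*\pi_1(F_b))\cong H^2(B;\pi_1(F_b))$ [W, Chapter VI]. This group is zero.

In cases (b) and (c), $B$ is simply connected. So we may take $K$ with one vertex and no 1-cells [Hat, §4.1], and then $K^{(2)}$ is a wedge of 2-spheres. Let $F$ be the fibre over the image of the vertex. By the exact sequence and homotopy lifting, all these spheres lift, with a common base point, provided that
$$\partial\colon\pi_2(B)\cong\pi_2(E,F)\longrightarrow\pi_1(F)$$
is zero. In case (c) this holds because $\pi_2(B)=0$.

For (b), recall that $\partial$ carries the action of $\pi_1(F)$ on $\pi_2(E,F)$ to conjugation. That action is trivial, because $p$ maps $F$ to a point and induces the displayed isomorphism. So the image of $\partial$ is central. But in case (b), $\pi_1(M)$ is either free of rank at least $2$ or the group of a closed surface of negative Euler characteristic. Such groups have trivial centre, so $\partial=0$. ∎

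**Remark (coefficients in (a)).** Statement (a) would be false with constant coefficients, even for bundles. Let $B$ be the 2-complex of the presentation $\langle a,t\mid tat^{-1}=a^2\rangle$. Let $\mathbb Z_\epsilon$ be the local system on which $a$ acts trivially and $t$ acts by $\epsilon=\pm1$. The cellular cochain complex gives $H^2(B;\mathbb Z_\epsilon)=\mathbb Z/(2-\epsilon)$. A circle bundle with nonzero twisted Euler class in $H^2(B;\mathbb Z_{-1})=\mathbb Z/3$ has no section. Its product with a circle is a torus bundle with no section, although $H^2(B;\mathbb Z^2)=0$ for constant coefficients.
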